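\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mg}{\mathfrak{m}}
\newcommand{\rf}{\mathsf{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The fractional $\Phi^4_3$ model in the full subcritical regime\\ via correlation inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Duch, Gubinelli and Rinaldi that, for every $s\in(3/4,1]$, the renormalised lattice $\Phi^4_3$ measures with kinetic term $(-\Delta)^s$ are tight, and that their continuum limits are non-Gaussian, translation invariant and reflection positive, with quartic exponential tails. The counterterm is defined by prescribing the susceptibility. The infrared bound makes the bubble diagram small, and a one-loop estimate then shows that the magnetisation grows at most like the cube root of the external field, uniformly in the cutoffs. The argument is the same for all $s$. The only results on spin systems used without proof are the Griffiths and GHS inequalities.
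\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Given a lattice spacing $\varepsilon\in2^{-\mathbb N_0}$ and a period $M\in\mathbb N_+$, let $\Lambda:=(\varepsilon\Z)^3/(M\Z)^3$. The lattice fractional $\Phi^4_3$ measure is the probability measure on $\R^\Lambda$ given by
\begin{equation}\label{eq:measure}
\nu_{\varepsilon,M}(\dd\varphi)\propto\exp\Big(-2\varepsilon^3\sum_{x\in\Lambda}\Big[\frac12\varphi\,(-\Delta_\varepsilon)^s\varphi+\frac{m^2-r_{\varepsilon,M}}2\varphi^2+\frac\lambda4\varphi^4\Big](x)\Big)\prod_{x\in\Lambda}\dd\varphi(x).
\end{equation}
Here $(-\Delta_\varepsilon)^s$ is the spectral power of the nearest-neighbour Laplacian, and $r_{\varepsilon,M}\in\R$ is the \emph{mass renormalisation}. Fix a real even Schwartz function $\Theta$ on $\R^3$ with $\int\Theta=1$, put $\Theta_\varepsilon:=\varepsilon^{-3}\Theta(\cdot/\varepsilon)$, and extend periodic lattice fields to $\R^3$ by
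\[
\iota\varphi:=\varepsilon^3\sum_{y\in(\varepsilon\Z)^3}\varphi(y)\,\Theta_\varepsilon(\cdot-y).
\]
When $\hat\Theta$ is a radial bump function supported in the unit ball, this is the embedding of \cite{DGR}. Let $\hat\nu_{\varepsilon,M}$ be the law of $\iota\varphi$ on $\mathcal S'(\R^3)$. By an \emph{accumulation point} of these laws we mean a weak limit along which both cutoffs are removed, that is $\varepsilon\to0$ and $M\to\infty$, with no relation imposed between them.

\begin{theorem}\label{thm:main}
Let $s\in(3/4,1]$, $m>0$ and $\lambda>0$. The constants $r_{\varepsilon,M}$ can be chosen so that the family $(\hat\nu_{\varepsilon,M})_{\varepsilon\in2^{-\mathbb N_0},M\in\mathbb N_+}$ is tight on $\mathcal S'(\R^3)$ and every accumulation point $\nu$ has the following properties. It is non-Gaussian, translation invariant and reflection positive, and for all $a,b>3/2$ there is $\theta>0$ such that
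\begin{equation}\label{eq:tails}
\int\exp\Big(\theta\,\big\|(1+|\cdot|)^{-b}(1-\Delta)^{-a}\varphi\big\|_{L^2}^4\Big)\,\nu(\dd\varphi)<\infty .
\end{equation}
The same conclusions hold if any bounded family of real numbers is added to $(r_{\varepsilon,M})$.
\end{theorem}

\begin{proof}
The counterterm is defined in Section~\ref{sec:ren}. Section~\ref{sec:tight} gives tightness and \eqref{eq:tails}, Section~\ref{sec:nongauss} gives non-Gaussianity, and Section~\ref{sec:sym} gives translation invariance and reflection positivity.
\end{proof}

This theorem is due to Duch, Gubinelli and Rinaldi \cite[Theorem~1.1]{DGR}, who state it for sufficiently large $a$ and $b$. The last sentence reflects the free finite part of their counterterm, and shows that no assumption of large mass is hidden in the choice of $r_{\varepsilon,M}$. The purpose of this paper is to give an elementary proof.

The fractional model was studied by Brydges, Mitter and Scoppola \cite{BMS} for its non-Gaussian infrared fixed point. It is subcritical when $s>3/4$, while for $s\le3/4$ its critical scaling limits are Gaussian \cite{Panis}. Gubinelli and Hofmanov\'a \cite{GH} constructed it by stochastic quantisation for $s$ equal or close to $1$, and Hairer and Steele \cite{HS} proved quartic tails for $s=1$. Esquivel and Weber \cite{EW} obtained a priori bounds for the dynamics on the torus for all $s\in(3/4,1)$, taking a model in the sense of regularity structures as input. To our knowledge, \cite{DGR} contains the only previous proof of Theorem~\ref{thm:main} in the whole range. It analyses the Langevin dynamics through an approximate flow equation, bounds on cumulants, weighted coercive estimates and a tilting argument. The order of the approximation diverges as $s\downarrow3/4$, as does the number of divergent diagrams.

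All these divergences belong to the mass term, and our proof never estimates that term. We only compare systems which have the same counterterm and differ by an external field or by an increase of the mass. Correlation inequalities bound such differences in terms of two numbers, the susceptibility $\chi$ and the bubble diagram $B$, both built from the interacting two-point function. The infrared bound gives $B\lesssim\chi^{2-3/(2s)}$ for $\chi\le1$, exactly when $s>3/4$. This is the only place where subcriticality is needed.

\medskip\noindent\textbf{Comparison with other approaches.}
The closest earlier work is that of Sokal \cite{Sokal} and of Brydges, Fr\"ohlich and Sokal \cite{BFSo1,BFSo2}. Sokal, building on an observation of Glimm and Jaffe \cite{GJ}, obtains subsequential continuum limits from correlation inequalities and infrared bounds. His proof of nontriviality for $d<4$ relies on a conjectured inequality. Brydges, Fr\"ohlich and Sokal prove skeleton inequalities and use them to construct the weakly coupled nearest-neighbour models $\Phi^4_2$ and $\Phi^4_3$. They control the two-point function through the Schwinger--Dyson equation with explicit counterterms. We dispense with that step by defining the counterterm implicitly, in the spirit of \cite{Sokal}. Our Theorem~\ref{thm:eos} is a skeleton inequality in an external field. It is proved by the method of \cite{BFSo1}, from the random walk representation of Brydges, Fr\"ohlich and Spencer \cite{BFSp}; see also \cite{FFS}.

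The second source is the theory of mean-field critical exponents. Aizenman and Graham \cite{AG} showed that a finite bubble controls the derivative of $\chi^{-1}$, and Aizenman and Fern\'andez \cite{AF} that it forces the magnetisation to scale like $h^{1/3}$ as $h\to0$ at criticality. We use the same mechanism in the ultraviolet, where $h\to\infty$. Integrating the GHS inequality along characteristics, as in Lemma~\ref{lem:cube}, is an idea of Newman \cite{Newman}; see also \cite{ABF}. Camia, Garban and Newman \cite{CGN} derive the tails of the planar Ising field from its response to an external field, as we do here for $\Phi^4$. The infrared bound and its proof come from \cite{FSS,FILS}.

\medskip\noindent\textbf{Conclusions.}
The contribution of this paper is to combine these classical ideas into a bound on the magnetisation which is uniform in both cutoffs and needs only a one-loop computation for every subcritical $s$. The method concerns the scalar measure only. It says nothing about the dynamics or the vector model treated in \cite{DGR}, and we do not compare our counterterm with theirs. As in \cite{DGR}, uniqueness and rotation invariance of the limit are not addressed.

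\medskip\noindent\textbf{Plan of the paper.}
Section~\ref{sec:construction} states two lattice estimates and deduces Theorem~\ref{thm:main} from them. The bound on the bubble is proved in Section~\ref{sec:apriori}, together with lattice reflection positivity. The bound on the equation of state is proved in Section~\ref{sec:walk}. These two sections use only Section~\ref{sec:prelim} and are independent of each other.

\subsection{Preliminaries and notation}\label{sec:prelim}

\paragraph{Lattice calculus.}
On $\Lambda$ we write $\int f:=\varepsilon^3\sum_xf(x)$, $(f,f'):=\int ff'$ and $\delta_y:=\varepsilon^{-3}\mathbf 1_{\{y\}}$. Convolutions and $L^p$ norms refer to this integral. The Fourier transform $\hat f(p):=\int e^{-ip\cdot x}f(x)\,\dd x$ is defined on $\Lambda^*:=(2\pi\Z/M)^3\cap(-\pi/\varepsilon,\pi/\varepsilon]^3$, and $(f,f)=M^{-3}\sum_p|\hat f(p)|^2$. The operator $L:=(-\Delta_\varepsilon)^s$ annihilates constants, and its symbol satisfies
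\begin{equation}\label{eq:symbol}
(2|p|/\pi)^{2s}\le\hat L(p)\le|p|^{2s},\qquad p\in\Lambda^*.
\end{equation}
For $s<1$ we have
\begin{equation}\label{eq:resolvent}
L=\frac{\sin\pi s}\pi\int_0^\infty\big(1-u(u-\Delta_\varepsilon)^{-1}\big)u^{s-1}\,\dd u .
\end{equation}
The resolvent has nonnegative entries, so the off-diagonal entries of $L$ are nonpositive. This is also true for $s=1$. Hence $-L$ generates a continuous-time random walk on $\Lambda$, and \eqref{eq:measure} is ferromagnetic.

\paragraph{The model in an external field.}
Put $g:=\lambda/2$. For $\sigma:\Lambda\to\R$ and $h:\Lambda\to[0,\infty)$, let $\langle\,\cdot\,\rangle_{\sigma,h}$ be the expectation for the probability measure
\[
\frac1{Z(\sigma,h)}\exp\Big(-\frac12(\phi,L\phi)-\int\Big[\frac\sigma2\phi^2+\frac g4\phi^4-h\phi\Big]\Big)\,\dd\phi .
\]
The letter $\tau$ always denotes a constant value of $\sigma$. Under $\nu_{\varepsilon,M}$, the field $\phi=\sqrt2\,\varphi$ has law $\langle\,\cdot\,\rangle_{\tau,0}$ with $\tau=m^2-r_{\varepsilon,M}$. The \emph{magnetisation} and the \emph{two-point function} are
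\[
\mg_{\sigma,h}(x):=\langle\phi(x)\rangle_{\sigma,h},\qquad G_\sigma(x,y):=\langle\phi(x)\phi(y)\rangle_{\sigma,0}.
\]
For constant parameters, $\mg_{\tau,h}$ is a number and $G_\tau(x,y)=G_\tau(x-y)$ is even and positive semidefinite. The \emph{susceptibility} and the \emph{bubble diagram} are
\[
\chi_\tau:=\int G_\tau,\qquad B_\tau:=\int G_\tau^2 .
\]
All these quantities are finite-dimensional integrals and depend smoothly on $\sigma$ and $h$.

\paragraph{Correlation inequalities.}
Semicolons denote joint cumulants. The following hold for every finite ferromagnetic $\phi^4$ system with site-dependent $\sigma$ and $h\ge0$.
\begin{itemize}
\item \emph{Griffiths inequalities} \cite{Ginibre}: $\langle F\rangle_{\sigma,h}\ge0$ and $\langle F;F'\rangle_{\sigma,h}\ge0$ for all products $F,F'$ of the variables $\phi(x)$, with repetitions allowed.
\item \emph{GHS inequality} \cite{GHS,SG,EMN}: $\langle\phi(x);\phi(y);\phi(w)\rangle_{\sigma,h}\le0$ for all $x,y,w$, not necessarily distinct.
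\end{itemize}
In particular $\mg_{\sigma,h}$ is nondecreasing in $h$, and both $\mg_{\sigma,h}$ and $G_\sigma$ are nonincreasing in $\sigma$.

\begin{lemma}\label{lem:basic}
Let $\tau\in\R$ and $h\ge0$ be constants, and let $\sigma'\ge\sigma\ge\tau$ be functions. Then
\begin{enumerate}[\rm(a)]
\item $0\le\langle\phi(x);\phi(y)\rangle_{\sigma,h}\le G_\sigma(x,y)\le G_\tau(x-y)$ and $0\le\mg_{\sigma,h}\le\chi_\tau h$;
\item $0\le\mg_{\sigma,h}-\mg_{\sigma',h}\le\chi_\tau h\;G_\tau*(\sigma'-\sigma)$;
\item $-\partial_\tau\mg_{\tau,h}\le\mg_{\tau,h}\,\partial_h\mg_{\tau,h}$;
\item $0\le-\partial_\tau G_\tau\le G_\tau*G_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
By GHS the covariance is nonincreasing in $h$, which gives the first part of (a). The second part follows by integrating in $h$ from $\mg_{\sigma,0}=0$. Next, Griffiths and GHS with $w=y$ give, for any nonnegative external field,
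\begin{equation}\label{eq:ghs}
0\le\tfrac12\langle\phi(x);\phi(y)^2\rangle\le\langle\phi(y)\rangle\,\langle\phi(x);\phi(y)\rangle .
\end{equation}
The derivative of $\mg_{\sigma,h}(x)$ with respect to $\sigma$ in a direction $f$ is $-\frac12\int f(y)\langle\phi(x);\phi(y)^2\rangle_{\sigma,h}\,\dd y$. Taking $f=1$ gives (c). Integrating along the segment from $\sigma$ to $\sigma'$ and using (a) gives (b). Finally, apply \eqref{eq:ghs} with mass $\tau$ and field $t\delta_0$, divide by $t$ and let $t\downarrow0$. We obtain
\[
0\le\tfrac12\langle\phi(0)\phi(x);\phi(y)^2\rangle_{\tau,0}\le G_\tau(y)G_\tau(x-y),
\]
a case of the Lebowitz inequality. Its integral over $y$ is (d).
\end{proof}

\section{Construction of the measure}\label{sec:construction}

From now on $s\in(3/4,1]$ and $\lambda>0$ are fixed, and
\[
\gamma:=2-\frac3{2s}>0 .
\]
Constants denoted by $c$ or $C$, or implicit in $\lesssim$, never depend on $\varepsilon$ or $M$.

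\subsection{Overview of the strategy}

Quartic tails correspond to a logarithmic Laplace transform of size $h^{4/3}$, hence to a magnetisation of size $h^{1/3}$. Such a bound is suggested by the mean-field equation of state $h=\mg/\chi+g\mg^3$. When $gB$ is small, we shall prove an inequality which captures the first nonlinear correction to $\mg=\chi h$ in this equation. It is useful only while $g\chi^3h^2$ is small. To reach an arbitrarily large field, we therefore raise the mass until we are in this window, and return to the original mass with Lemma~\ref{lem:basic}(c). The nonlinear correction is slightly larger than the loss incurred on the way back. A separate argument shows that the limit is not the zero field.

\subsection{Main estimates}

The following two results are proved in Sections~\ref{sec:apriori} and~\ref{sec:walk} respectively.

\begin{theorem}[Bubble bound]\label{thm:bubble}
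There is a constant $C_0$, depending only on $s$, such that $B_\tau\le C_0\chi_\tau^\gamma$ whenever $\chi_\tau\le1$.
\end{theorem}

\begin{theorem}[Equation of state]\label{thm:eos}
For all $\tau\in\R$ and all constant $h>0$,
\begin{gather}
1-3gB_\tau\le\partial_\tau\big(\chi_\tau^{-1}\big)\le1,\label{eq:chi}\\
\mg_{\tau,h}\le\chi_\tau h\,\big[1-(1-9gB_\tau)\eta+3\eta^2\big],\qquad\eta:=g\chi_\tau^3h^2.\label{eq:eos}
\end{gather}
\end{theorem}

\subsection{Mass renormalisation}\label{sec:ren}

Fix the lattice for a moment. Substituting $\phi=\tau^{-1/2}\psi$ turns the density at $h=0$ into a constant multiple of
\[
\exp\Big(-\frac12(\psi,\psi)-\frac1{2\tau}(\psi,L\psi)-\frac g{4\tau^2}\int\psi^4\Big).
\]
Applying $|e^{-y}-1+y|\le y^2/2$, valid for $y\ge0$, to the last two terms gives
\begin{equation}\label{eq:large}
\hat G_\tau(p)=\tau^{-1}-\tau^{-2}\hat L(p)+O_{\varepsilon,M}(\tau^{-3}),\qquad\tau\to+\infty .
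\end{equation}
In particular $\chi_\tau\to0$ as $\tau\to+\infty$. In the other direction, $\chi_\tau\ge\varepsilon^3\langle\phi(0)^2\rangle_{\tau,0}\to\infty$ as $\tau\to-\infty$, because lowering $\tau$ is an exponential tilt by the unbounded variable $\int\phi^2$. Thus the continuous nonincreasing function $\tau\mapsto\chi_\tau$ takes every positive value.

Fix $\chi_*\in(0,1]$ with $gC_0\chi_*^\gamma\le1/100$. Choose $\tau_*=\tau_*(\varepsilon,M)$ such that $\chi_{\tau_*}=\chi_*$, and define
\[
r_{\varepsilon,M}:=m^2-\tau_*(\varepsilon,M).
\]
Theorems~\ref{thm:bubble} and~\ref{thm:eos} give
\begin{equation}\label{eq:small}
gB_\tau\le\frac1{100}\Big(\frac{\chi_\tau}{\chi_*}\Big)^\gamma\le\frac1{100},\qquad0.97\le\partial_\tau\big(\chi_\tau^{-1}\big)\le1\qquad\text{for all }\tau\ge\tau_* .
\end{equation}
To cover the last sentence of Theorem~\ref{thm:main}, we fix any $\bar r\ge0$ and let $\nu_{\varepsilon,M}$ correspond to any $\tau$ with $|\tau-\tau_*|\le\bar r$. Constants may depend on $\bar r$.

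\begin{lemma}\label{lem:cube}
There is $h_0$, depending only on $s$, $g$ and $\bar r$, such that
\[
\mg_{\tau,h}\le(5h/g)^{1/3}\qquad\text{for all }\tau\ge\tau_*-\bar r\text{ and }h\ge h_0 .
\]
\end{lemma}

\begin{proof}
By monotonicity we may take $\tau=\tau_*-\bar r$. Put $H:=50h$ and define the number $\chi$ by $g\chi^3H^2=1/10$. Take $h_0$ so large that $\chi\le\chi_*$ and $\bar r\chi\le1/100$. Choose $\tau'\ge\tau_*$ with $\chi_{\tau'}=\chi$. By \eqref{eq:eos} and \eqref{eq:small},
\[
\mg_{\tau',H}\le(1-0.091+0.03)\,\chi H\le y:=0.94\,\chi H .
\]
Also by \eqref{eq:small}, $T:=\tau'-\tau\le\bar r+(0.97\chi)^{-1}$. Hence
\[
Ty\le0.94\,\Big(0.01+\frac1{0.97}\Big)H\le0.98\,H,\qquad\text{so that}\qquad h+Ty\le H .
\]
Consider $w(t):=\mg_{\tau+t,\,h+ty}-y$ for $t\in[0,T]$. We have just shown that $w(T)\le0$. By Lemma~\ref{lem:basic}(c),
\[
w'=\partial_\tau\mg+y\,\partial_h\mg\ge-(\partial_h\mg)\,w ,
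\]
where the derivatives of $\mg$ are evaluated at $(\tau+t,h+ty)$. Thus $w(t)\exp(\int_0^t\partial_h\mg)$ is nondecreasing, and $w(0)\le0$. We conclude that $\mg_{\tau,h}\le y\le\chi H=(5h/g)^{1/3}$.
\end{proof}

\subsection{Integrability and tightness}\label{sec:tight}

\begin{lemma}\label{lem:tail}
There are $c,C>0$ such that $\langle\exp(c\,(\phi,f)^4)\rangle_{\tau,0}\le C$ for all $\tau\ge\tau_*-\bar r$ and all $f:\Lambda\to\R$ with $\|f\|_{L^1}\le1$ and $\|f\|_{L^\infty}\le1$.
\end{lemma}

\begin{proof}
Let $t\ge0$. Expand the exponential and use the first Griffiths inequality to replace $\pm f$ by $|f|$. Monotonicity in the external field and Lemma~\ref{lem:cube} then give
\[
\log\langle e^{\pm t(\phi,f)}\rangle_{\tau,0}\le\log\langle e^{t(\phi,|f|)}\rangle_{\tau,0}=\int_0^t\big(\mg_{\tau,t'|f|},|f|\big)\,\dd t'\le t\,\mg_{\tau,t}\le C_1(1+t^{4/3}).
\]
By Markov's inequality with $t=(u/2C_1)^3$, the event $|(\phi,f)|>u$ has probability at most $2\exp(C_1-u^4/(16C_1^3))$. The claim follows.
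\end{proof}

For a continuous function $f$ on $\R^3$ put $\|f\|_*:=\sup_x(1+|x|)^4|f(x)|$. If this is finite, let $\Pi f(x):=\sum_{n\in\Z^3}f(x+Mn)$ for $x\in\Lambda$. Since $\varepsilon\le1\le M$, we have, uniformly in $y\in\R^3$,
\begin{equation}\label{eq:pi}
\|\Pi[f(\cdot-y)]\|_{L^1}+\|\Pi[f(\cdot-y)]\|_{L^\infty}\lesssim\|f\|_*,\qquad\|\Theta_\varepsilon*f\|_*\lesssim\|f\|_* .
\end{equation}
Moreover $\iota\varphi(f)=(\varphi,\Pi(\Theta_\varepsilon*f))$. Lemma~\ref{lem:tail} therefore yields
\begin{equation}\label{eq:onetest}
\int\exp\big(c\,\varphi(f(\cdot-y))^4\big)\,\hat\nu_{\varepsilon,M}(\dd\varphi)\le C\qquad\text{for }\|f\|_*\le1,\ y\in\R^3 .
\end{equation}

Let $a,b>3/2$. The kernel of $(1-\Delta)^{-a}$ is continuous and decays exponentially, so its $\|\cdot\|_*$ norm is finite. By \eqref{eq:onetest}, the field $Y:=(1-\Delta)^{-a}\varphi$ satisfies $\int\exp(c'Y(x)^4)\,\dd\hat\nu_{\varepsilon,M}\le C$ for some $c'>0$ and all $x\in\R^3$. Let $\|\varphi\|_{a,b}\in[0,\infty]$ be the norm in \eqref{eq:tails}, and put $A:=\int_{\R^3}(1+|x|)^{-2b}\,\dd x$. Jensen's inequality gives
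\[
\exp\big(\theta\|\varphi\|_{a,b}^4\big)\le\frac1A\int_{\R^3}(1+|x|)^{-2b}\exp\big(\theta A^2Y(x)^4\big)\,\dd x .
\]
With $\theta:=c'/A^2$ we obtain
\begin{equation}\label{eq:uniform}
\sup_{\varepsilon,M}\int\exp\big(\theta\|\varphi\|_{a,b}^4\big)\,\hat\nu_{\varepsilon,M}(\dd\varphi)\le C .
\end{equation}
By duality, $\|\varphi\|_{a,b}=\sup_j|\varphi(f_j)|$ for a countable family of Schwartz functions $f_j$. The balls of this norm are closed and bounded in $\mathcal S'(\R^3)$, hence compact, so \eqref{eq:uniform} implies tightness. The bound passes to any weak limit, first for the maximum over finitely many $j$ and then by monotone convergence. This proves \eqref{eq:tails}.

We record that the embedding can be ignored in the limit. Let $f$ be a Schwartz function and let $y_\varepsilon\in\R^3$ tend to $0$ as $\varepsilon\to0$. Then $\|\Theta_\varepsilon*f-f(\cdot-y_\varepsilon)\|_*\to0$. By \eqref{eq:pi} and Lemma~\ref{lem:tail},
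\begin{equation}\label{eq:replace}
\lim_{\varepsilon\to0}\,\sup_M\,\big\|\iota\varphi(f)-\big(\varphi,\Pi[f(\cdot-y_\varepsilon)]\big)\big\|_{L^2(\nu_{\varepsilon,M})}=0 .
\end{equation}

\subsection{Non-Gaussianity}\label{sec:nongauss}

The tail bound alone does not exclude the Dirac mass at zero, so we need a lower bound on the covariance.

\begin{lemma}\label{lem:lower}
For all $\tau\ge\tau_*$ and $p\in\Lambda^*$ we have $\hat G_\tau(p)\ge\chi_\tau-e^{1/\gamma}\chi_\tau^2|p|^{2s}$.
\end{lemma}

\begin{proof}
Let $D_\tau:=\chi_\tau-\hat G_\tau(p)=\int(1-\cos p\cdot x)\,G_\tau(x)\,\dd x\ge0$. Integrating Lemma~\ref{lem:basic}(d) against $1-\cos p\cdot x$ gives
\[
-\partial_\tau D_\tau\le\chi_\tau^2-\hat G_\tau(p)^2\le2\chi_\tau D_\tau .
\]
Together with \eqref{eq:chi}, this shows that $K_\tau:=D_\tau/\chi_\tau^2$ satisfies
\[
\partial_\tau K_\tau\ge-2\chi_\tau K_\tau+2\chi_\tau K_\tau(1-3gB_\tau)=-6gB_\tau\chi_\tau K_\tau .
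\]
By \eqref{eq:small} and the substitution $v=\chi_*/\chi_\tau$,
\[
\int_{\tau_*}^\infty6gB_\tau\chi_\tau\,\dd\tau\le\frac6{97}\int_1^\infty v^{-1-\gamma}\,\dd v\le\frac1\gamma .
\]
By \eqref{eq:large}, $K_\tau\to\hat L(p)$ as $\tau\to\infty$. Gronwall's inequality and \eqref{eq:symbol} now give $K_\tau\le e^{1/\gamma}|p|^{2s}$ for all $\tau\ge\tau_*$.
\end{proof}

Put $\tau':=\tau_*+\bar r$. By \eqref{eq:small}, $(\chi_*^{-1}+\bar r)^{-1}\le\chi_{\tau'}\le1$. Lemma~\ref{lem:lower} gives $\hat G_{\tau'}(p)\ge\chi_{\tau'}/2$ for $|p|\le p_0:=(2e^{1/\gamma})^{-1/(2s)}$, and $p_0\le1$.

Let $f\ge0$ be smooth, supported in the unit ball, with $\int f=1$. For $|p|\le1$ and all small $\varepsilon$,
\[
\operatorname{Re}\widehat{\Pi f}(p)=\varepsilon^3\sum_{x\in(\varepsilon\Z)^3}f(x)\cos p\cdot x\ge\frac12,
\]
since $\cos1>1/2$. As $\Pi f\ge0$ and $G_\tau\ge G_{\tau'}$ pointwise for $\tau\le\tau'$, we obtain
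\[
\langle(\phi,\Pi f)^2\rangle_{\tau,0}\ge\frac1{M^3}\sum_{p\in\Lambda^*}\hat G_{\tau'}(p)\,|\widehat{\Pi f}(p)|^2\ge\frac{\chi_{\tau'}}8\,\frac{\#\{p\in\Lambda^*:|p|\le p_0\}}{M^3}\ge c>0 .
\]
Let $\nu$ be an accumulation point. By \eqref{eq:replace} and the uniform integrability given by \eqref{eq:onetest}, the variable $\varphi(f)$ has positive second moment under $\nu$. It is symmetric, and by \eqref{eq:onetest} the function $\exp(c\,\varphi(f)^4)$ is $\nu$-integrable for some $c>0$. No Gaussian variable has these three properties, so $\nu$ is not Gaussian.

\subsection{Symmetries}\label{sec:sym}

Let $\nu$ be an accumulation point. By dominated convergence, its characteristic functional is continuous along convergent sequences in $\mathcal S(\R^3)$.

The measure $\hat\nu_{\varepsilon,M}$ is invariant under translations in $(\varepsilon\Z)^3$. Hence $\nu$ is invariant under translations with dyadic rational coordinates, and by continuity under all translations.

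Let $\rf_0(x):=(-x_1,x_2,x_3)$. Reflection positivity means that, for real Schwartz functions $f_1,\dots,f_n$ supported in $\{x_1\ge0\}$, the matrix
\begin{equation}\label{eq:rp}
\Big(\int e^{i\varphi(f_j)-i\varphi(f_k\circ\rf_0)}\,\nu(\dd\varphi)\Big)_{j,k}
\end{equation}
is positive semidefinite. By continuity we may assume that the $f_j$ have compact support in $\{x_1>0\}$. Take $y_\varepsilon:=(\varepsilon/2,0,0)$ and $f_j^\varepsilon:=\Pi[f_j(\cdot-y_\varepsilon)]$. With the lattice reflection $\rf$ and the half-torus $\Lambda_+$ of Section~\ref{sec:apriori}, the functions $f_j^\varepsilon$ are supported in $\Lambda_+$ for large $M$, and
\[
f_k^\varepsilon\circ\rf=\Pi[(f_k\circ\rf_0)(\cdot-y_\varepsilon)] .
\]
By Lemma~\ref{lem:rp} below, the matrix with entries $\int e^{i(\varphi,f_j^\varepsilon)-i(\varphi,f_k^\varepsilon\circ\rf)}\,\dd\nu_{\varepsilon,M}$ is positive semidefinite. By \eqref{eq:replace} it converges to \eqref{eq:rp}. The other two coordinate directions are identical.

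\section{A priori estimates}\label{sec:apriori}

This section proves Theorem~\ref{thm:bubble}. The argument for the infrared bound is the classical one \cite{FSS,FILS}. We give it in full because $L$ is nonlocal and the number $M/\varepsilon$ of sites per side may be odd.

We may assume $M/\varepsilon\ge2$ when discussing reflections, since otherwise $\Lambda^*=\{0\}$. Let $\rf(x):=(\varepsilon-x_1,x_2,x_3)$ and
\[
\Lambda_+:=\Big\{\frac\varepsilon2<x_1<\frac{\varepsilon+M}2\Big\},\qquad\Lambda_0:=\Big\{x_1=\frac{\varepsilon+M}2\Big\},\qquad\Lambda_-:=\rf\Lambda_+ .
\]
These sets partition $\Lambda$, and $\Lambda_0$ is the possibly empty set of fixed points of $\rf$. Every nearest-neighbour edge between $\Lambda_+$ and $\Lambda_-$ has the form $\{x,\rf x\}$. Conversely, a symmetry of the torus brings any given edge into this form. Put
\[
U(t):=\frac\tau2t^2+\frac g4t^4,\qquad\omega_v(\phi):=\exp\Big(-\int_{\Lambda_+}U(\phi+v)-\frac12\int_{\Lambda_0}U(\phi+v)\Big),\qquad v\in\R^\Lambda .
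\]

\begin{lemma}[Reflection positivity]\label{lem:rp}
On measurable functions of $\phi|_{\Lambda_+\cup\Lambda_0}$ with Gaussian decay in these variables, the Hermitian form
\[
[F,F']:=\int F(\phi)\,\overline{F'(\phi\circ\rf)}\,e^{-\frac12(\phi,L\phi)}\,\dd\phi
\]
is positive semidefinite. In particular, $\langle F(\phi)\overline{F(\phi\circ\rf)}\rangle_{\tau,0}=[F\omega_0,F\omega_0]/Z(\tau,0)\ge0$ for every bounded measurable function $F$ of $\phi|_{\Lambda_+}$.
\end{lemma}

\begin{proof}
We first show that the symmetric form $Q(f,f'):=-(f,L(f'\circ\rf))$ is positive semidefinite on real functions supported in $\Lambda_+$. By continuity in $s$ we may take $s<1$. Since $(f,f\circ\rf)=0$, it suffices by \eqref{eq:resolvent} to prove, for $J:=u-\Delta_\varepsilon$ with $u>0$ and for $f_\pm:=f\pm f\circ\rf$, that
\[
4\,(f,J^{-1}(f\circ\rf))=(f_+,J^{-1}f_+)-(f_-,J^{-1}f_-)\ge0 .
\]
The function $v:=J^{-1}f_-$ is odd under $\rf$, so it vanishes on $\Lambda_0$. Let $\tilde v$ be obtained by changing the sign of $v$ on $\Lambda_-$. Then $(f_+,\tilde v)=(f_-,v)$. Moreover $(\tilde v,J\tilde v)\le(v,Jv)$, because $\tilde v$ has no increment along the edges $\{x,\rf x\}$ and all other squared increments are unchanged. Therefore
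\[
(f_+,J^{-1}f_+)\ge2(f_+,\tilde v)-(\tilde v,J\tilde v)\ge2(f_-,v)-(v,Jv)=(f_-,J^{-1}f_-).
\]

Now write $\phi=\psi+\phi_0+\psi'\circ\rf$, with $\psi,\psi'$ supported in $\Lambda_+$ and $\phi_0$ supported in $\Lambda_0$. Then
\[
\tfrac12(\phi,L\phi)=E(\psi,\phi_0)+E(\psi',\phi_0)-Q(\psi,\psi'),
\]
where $E(\psi,\phi_0):=\frac12(\psi,L\psi)+(\psi,L\phi_0)+\frac14(\phi_0,L\phi_0)$. By the Schur product theorem, $e^{Q(\psi,\psi')}$ is a positive semidefinite kernel. Hence the integral over $\psi,\psi'$ in $[F,F]$ is nonnegative for each fixed $\phi_0$.
\end{proof}

\begin{lemma}[Infrared bound]\label{lem:ir}
For all $\tau\in\R$ and $p\in\Lambda^*\setminus\{0\}$ we have $\hat G_\tau(p)\le1/\hat L(p)$.
\end{lemma}

\begin{proof}
For $v\in\R^\Lambda$ let
\[
\mathcal Z(v):=[\omega_v,\omega_{v\circ\rf}]=\int e^{-\frac12(\phi,L\phi)-\int U(\phi+v)}\,\dd\phi=\int e^{-\frac12(\phi-v,L(\phi-v))-\int U(\phi)}\,\dd\phi .
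\]
The last expression shows that $\mathcal Z$ is continuous, is unchanged when a constant is added to $v$, and tends to $0$ as $(v,Lv)\to\infty$. So it attains its maximum. Among the maximisers choose $v$ for which the number $N(v)$ of edges with unequal values at the endpoints is least.

Suppose $N(v)>0$. By symmetry we may assume that one such edge has the form $\{x,\rf x\}$. Let $v^\pm$ be the $\rf$-invariant function which agrees with $v$ on $\Lambda_\pm\cup\Lambda_0$. Lemma~\ref{lem:rp} and the Cauchy--Schwarz inequality give $\mathcal Z(v)^2\le\mathcal Z(v^+)\mathcal Z(v^-)$, so both $v^+$ and $v^-$ are maximisers. In $N(v^+)+N(v^-)$, each edge counted by $N(v)$ contributes twice, except for the edges $\{x,\rf x\}$, which contribute nothing. Thus $N(v^+)+N(v^-)<2N(v)$, a contradiction.

Hence the maximum is attained at a constant. The inequality $\mathcal Z(v)\le\mathcal Z(0)$ reads
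\[
\langle e^{(\phi,Lv)}\rangle_{\tau,0}\le e^{\frac12(v,Lv)} .
\]
Expanding to second order in $v$ gives $(Lv,G_\tau*Lv)\le(v,Lv)$ for all $v$, that is $\hat L^2\hat G_\tau\le\hat L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bubble}]
Write $\chi=\chi_\tau$. Since $G_\tau$ is pointwise nonnegative and positive semidefinite, $0\le\hat G_\tau(p)\le\chi$. If $p\in\Lambda^*\setminus\{0\}$ and $k$ lies in the cube of side $2\pi/M$ centred at $p$, then $|k|\le2|p|$. Lemma~\ref{lem:ir} and \eqref{eq:symbol} give $\hat G_\tau(p)\le(|k|/\pi)^{-2s}$. By Parseval's identity and a change of scale,
\begin{align*}
B_\tau=\frac1{M^3}\sum_{p\in\Lambda^*}\hat G_\tau(p)^2&\le\frac{\chi^2}{M^3}+\int_{\R^3}\min\big(\chi,(|k|/\pi)^{-2s}\big)^2\frac{\dd k}{(2\pi)^3}\\
&=\frac{\chi^2}{M^3}+\frac{\chi^\gamma}8\int_{\R^3}\min\big(1,|k|^{-4s}\big)\,\dd k .
\end{align*}
The last integral is finite because $4s>3$, and $\chi^2/M^3\le\chi^\gamma$ for $\chi\le1$.
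\end{proof}

\section{Analysis of the equation of state}\label{sec:walk}

This section proves Theorem~\ref{thm:eos}. Throughout, $\tau\in\R$ is fixed, $h\ge0$ is constant, $\sigma\ge\tau$ is a function, and
\[
G:=G_\tau,\qquad\chi:=\chi_\tau,\qquad B:=B_\tau,\qquad\mu:=\chi h .
\]

\subsection{Random walk representation}

Let $(X_t)_{t\ge0}$ be the walk with generator $-L$, and let $\mathbf E_x$ be its expectation when started at $x$. Its local time is the function $\ell_T:=\int_0^T\delta_{X_t}\,\dd t$ on $\Lambda$. For $\ell:\Lambda\to[0,\infty)$ put $|\ell|:=\int\ell$, so that $|\ell_T|=T$, and define
\begin{equation}\label{eq:z}
z_{\sigma,h}(\ell):=\Big\langle e^{-\int(\sigma\ell+g\ell^2+g\ell\phi^2)}\Big\rangle_{\sigma,h}=e^{-\int(\sigma\ell+g\ell^2)}\,\frac{Z(\sigma+2g\ell,h)}{Z(\sigma,h)} .
\end{equation}
The second expression shows that
\begin{equation}\label{eq:cocycle}
z_{\sigma,h}(\ell+\ell')=z_{\sigma,h}(\ell)\,z_{\sigma+2g\ell,h}(\ell').
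\end{equation}
We define positive measures on local times by
\[
W^{xy}_{\sigma,h}[\Psi]:=\int_0^\infty\mathbf E_x\big[\delta_y(X_T)\,z_{\sigma,h}(\ell_T)\,\Psi(\ell_T)\big]\,\dd T,\qquad W^x_{\sigma,h}:=\int W^{xy}_{\sigma,h}\,\dd y ,
\]
and omit the index $h$ when $h=0$. Since $\int\ell_T^2\ge T^2/M^3$, the weight $z_{\sigma,h}(\ell_T)$ has Gaussian decay in $T$, and all integrals below converge.

The next lemma is the integration by parts formula of \cite{BFSp}. The proof through the generator of the walk and its local time is in the spirit of \cite{BHS}. We write $\mathrm D_y:=\varepsilon^{-3}\partial/\partial\phi(y)$.

\begin{lemma}\label{lem:ibp}
For every polynomial $F$ in the field,
\[
\langle\phi(x)F\rangle_{\sigma,h}=\int W^{xy}_{\sigma,h}\big[\langle\mathrm D_yF+hF\rangle_{\sigma+2g\ell,h}\big]\,\dd y .
\]
In particular, $G_\sigma(x,y)=W^{xy}_\sigma[1]$ and $\mg_{\sigma,h}(x)=h\,W^x_{\sigma,h}[1]$.
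\end{lemma}

\begin{proof}
Let
\[
u(x,\ell):=\Big\langle\phi(x)F\,e^{-\int(\sigma\ell+g\ell^2+g\ell\phi^2)}\Big\rangle_{\sigma,h}=z_{\sigma,h}(\ell)\,\langle\phi(x)F\rangle_{\sigma+2g\ell,h}.
\]
Integration by parts in the variable $\phi(x)$ gives
\[
\langle\mathrm D_xF+hF\rangle_{\sigma+2g\ell,h}=\big\langle\big[L\phi+(\sigma+2g\ell+g\phi^2)\phi\big](x)\,F\big\rangle_{\sigma+2g\ell,h}.
\]
After multiplication by $z_{\sigma,h}(\ell)$, the right-hand side becomes $Lu-\varepsilon^{-3}\partial u/\partial\ell(x)$, where $L$ acts on the variable $x$. This is minus the generator of the Markov process $(X_T,\ell_T)$ applied to $u$. Dynkin's formula gives
\[
u(x,0)-\mathbf E_x[u(X_{T'},\ell_{T'})]=\int_0^{T'}\mathbf E_x\big[z_{\sigma,h}(\ell_T)\,\langle\mathrm D_{X_T}F+hF\rangle_{\sigma+2g\ell_T,h}\big]\,\dd T .
\]
The second term on the left tends to $0$ as $T'\to\infty$, since $|u(x,\ell)|\le\langle|\phi(x)F|\rangle_{\sigma,h}\,e^{-\int(\sigma\ell+g\ell^2)}$. For the last assertion take $F=\phi(y)$ with $h=0$, and then $F=1$.
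\end{proof}

\begin{lemma}\label{lem:moments}
For all $x,y,v,w\in\Lambda$,
\begin{gather}
W^{xy}_\sigma[\ell(w)]=W^{xw}_\sigma[G_{\sigma+2g\ell}(w,y)]\le G(x-w)\,G(w-y),\label{eq:one}\\
W^x_\sigma[\ell(v)\ell(w)]\le\chi\,G(v-w)\,\big(G(x-v)+G(x-w)\big).\label{eq:two}
\end{gather}
\end{lemma}

\begin{proof}
Write $\ell_T(w)=\int_0^T\delta_w(X_t)\,\dd t$ and cut the walk at time $t$. By the Markov property and \eqref{eq:cocycle}, integrating out the part after time $t$ produces $W^{wy}_{\sigma+2g\ell_t}[1]=G_{\sigma+2g\ell_t}(w,y)$. This is the identity in \eqref{eq:one}, and the inequality follows from Lemma~\ref{lem:basic}(a).

For \eqref{eq:two}, write $\ell_T(v)\ell_T(w)$ as a double time integral and cut at the later of the two times. Integrating out the final part of the walk, including its endpoint, produces a factor at most $\chi$. Hence the left-hand side is at most $\chi\,W^{xw}_\sigma[\ell(v)]+\chi\,W^{xv}_\sigma[\ell(w)]$, and \eqref{eq:one} applies.
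\end{proof}

\subsection{Effect of the external field}

We now compare the system in the field $h$ with the system in zero field. Put
\[
P(\sigma):=\log\frac{Z(\sigma,h)}{Z(\sigma,0)},\qquad I_\sigma(\ell):=P(\sigma)-P(\sigma+2g\ell),\qquad V_\sigma(x):=\langle\phi(x)^2\rangle_{\sigma,h}-\langle\phi(x)^2\rangle_{\sigma,0}.
\]
By \eqref{eq:z},
\begin{equation}\label{eq:tilt}
W^{xy}_{\sigma,h}[\Psi]=W^{xy}_\sigma[e^{-I_\sigma}\Psi].
\end{equation}
Differentiating $P$ in the field and in the mass gives two formulas for $I_\sigma$:
\begin{equation}\label{eq:I}
I_\sigma(\ell)=\int_0^h\big(\mg_{\sigma,h'}-\mg_{\sigma+2g\ell,h'},1\big)\,\dd h'=g\int_0^1(\ell,V_{\sigma+2gt\ell})\,\dd t .
\end{equation}
By Lemma~\ref{lem:basic}(b), the first integrand lies between $0$ and $2g\chi^2h'|\ell|$. Hence
\begin{equation}\label{eq:Iupper}
0\le I_\sigma(\ell)\le g\mu^2|\ell| .
\end{equation}
A matching lower bound will come from the second formula and the next lemma. Each of the two terms in $V_\sigma$ diverges as $\varepsilon\to0$, but their difference is controlled by the bubble.

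\begin{lemma}\label{lem:V}
For all $x\in\Lambda$ we have $V_\sigma(x)\ge\mg_{\sigma,h}(x)^2-3gB\mu^2$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:ibp} with $F=\phi(x)$ gives
\[
\langle\phi(x)^2\rangle_{\sigma,h}=W^{xx}_{\sigma,h}[1]+h\,W^x_{\sigma,h}\big[\mg_{\sigma+2g\ell,h}(x)\big].
\]
For the first term, use \eqref{eq:tilt}, the inequality $e^{-I}\ge1-I$, \eqref{eq:Iupper} and \eqref{eq:one}:
\[
W^{xx}_{\sigma,h}[1]\ge G_\sigma(x,x)-g\mu^2\,W^{xx}_\sigma[\,|\ell|\,]\ge\langle\phi(x)^2\rangle_{\sigma,0}-gB\mu^2 .
\]
For the second term, Lemma~\ref{lem:basic}(b) gives $\mg_{\sigma+2g\ell,h}\ge\mg_{\sigma,h}-2g\mu\,G*\ell$. Since $W^x_{\sigma,h}\le W^x_\sigma$, this term is at least
\[
\mg_{\sigma,h}(x)^2-2g\mu h\,W^x_\sigma[(G*\ell)(x)] .
\]
By \eqref{eq:one}, $W^x_\sigma[(G*\ell)(x)]\le\chi B$. Adding the two bounds proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eos}}

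\begin{proof}[Proof of \eqref{eq:chi}]
Integrating Lemma~\ref{lem:basic}(d) gives $-\partial_\tau\chi_\tau\le\chi^2$, which is the upper bound. For the lower bound, note that $P(\tau)$ is smooth in $(\tau,h)$ and even in $h$, with leading term $\frac12M^3\chi_\tau h^2$. By translation invariance, on a fixed lattice and as $h\to0$,
\[
V_\tau=-2M^{-3}\partial_\tau P(\tau)=-h^2\partial_\tau\chi_\tau+O(h^4),\qquad\mg_{\tau,h}^2=\chi^2h^2+O(h^4).
\]
Lemma~\ref{lem:V} therefore gives $-\partial_\tau\chi_\tau\ge(1-3gB)\chi^2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:eos}]
Write $\mg:=\mg_{\tau,h}$, $W:=W^0_\tau$ and $I:=I_\tau$. Then $\mg=h\,W[e^{-I}]$ and $W[1]=\chi$. Integrating the bounds of Lemma~\ref{lem:moments} gives
\begin{equation}\label{eq:upper}
W[\,|\ell|\,]\le\chi^2,\qquad W[\,|\ell|^2]\le2\chi^3,\qquad W[(\ell,G*\ell)]\le2\chi^2B .
\end{equation}
We also need a lower bound on the first of these quantities. Dividing Lemma~\ref{lem:basic}(b) by the field and letting the field tend to zero gives
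\[
\int G_{\tau+2g\ell}(w,y)\,\dd y\ge\chi-2g\chi\,(G*\ell)(w).
\]
Using first the identity and then the inequality in \eqref{eq:one}, we obtain
\begin{align}
W[\,|\ell|\,]&\ge\int W^{0w}_\tau\big[\chi-2g\chi\,(G*\ell)(w)\big]\,\dd w\notag\\
&\ge\chi^2-2g\chi\iint G(v)\,G(v-w)^2\,\dd v\,\dd w=(1-2gB)\chi^2 .\label{eq:lower}
\end{align}

Next we bound $I$ from below. The inequality $y^2\ge\mg^2-2\mg(\mg-y)$ and Lemma~\ref{lem:basic}(a),(b) give
\[
\mg_{\tau+2gt\ell,h}^2\ge\mg^2-4gt\mu^2\,G*\ell .
\]
By Lemma~\ref{lem:V} and the second formula in \eqref{eq:I},
\[
I(\ell)\ge g\mg^2|\ell|-3g^2B\mu^2|\ell|-2g^2\mu^2(\ell,G*\ell).
\]
Integrate this against $W$ and use \eqref{eq:upper}, \eqref{eq:lower} and $\mg\le\mu$. The three terms contribute errors of $2$, $3$ and $4$ times $g^2\chi^2B\mu^2$, so
\[
W[I]\ge g\chi^2(\mg^2-9gB\mu^2).
\]
On the other hand, \eqref{eq:Iupper} and \eqref{eq:upper} give
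\[
W[I]\le g\chi^2\mu^2,\qquad W[I^2]\le2g^2\chi^3\mu^4 .
\]

Put $\rho:=\mg/\mu=\chi^{-1}W[e^{-I}]$ and note that $\eta=g\chi\mu^2$. Since $1-I\le e^{-I}\le1-I+I^2/2$, the last three bounds yield
\[
1-\eta\le\rho\le1-\eta(\rho^2-9gB)+\eta^2 .
\]
The left inequality implies $\rho^2\ge2\rho-1\ge1-2\eta$. Inserting this on the right gives $\rho\le1-(1-9gB)\eta+3\eta^2$, which is \eqref{eq:eos}.
\end{proof}

\end{document}
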